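\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]

\title{A Tight Bound for Maximal Independent Sets\\ in Planar Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large the smallest maximal independent set of an $n$-vertex planar triangulation can be. The answer is $\lfloor(6n-4)/19\rfloor$ for every $n\ge4$ other than $n=6$. This improves the upper bound $n/3$ of Francis, Illickan, Jose and Rajendraprasad [arXiv, 2024], and shows that a construction of Goddard and Henning [Appl.\ Math.\ Comput., 2020] is exactly optimal. The proof combines two applications of the Four Color Theorem with a discharging argument.

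\paragraph{Keywords:} Independent domination number, Maximal independent set, Planar triangulations, Discharging.
\\ \noindent\textbf{2020 AMS Subject Classification} 05C69, 05C10.
\end{abstract}

\section{Introduction}

A \emph{triangulation} is a finite simple plane graph in which every face is bounded by a triangle. If the outer face may be bounded by any cycle, the graph is a \emph{triangulated disc}. A set $D$ of vertices \emph{dominates} a vertex $v$ if it contains $v$ or a neighbor of $v$, and it is a \emph{dominating set} if it dominates every vertex. The independent dominating sets of a graph $G$ are exactly its maximal independent sets. We write $\gamma(G)$ for the least size of a dominating set and $\iota(G)$ for the least size of an independent one, the \emph{independent domination number}. A survey of this parameter is given in~\cite{GH13}.

Matheson and Tarjan~\cite{MT} proved that $\gamma(G)\le n/3$ for every $n$-vertex triangulated disc, and conjectured the bound $n/4$ for large triangulations. Their bound was lowered for large triangulations to $17n/53$ by \v{S}pacapan~\cite{Sp} and to $2n/7$ by Christiansen, Rotenberg and Rutschmann~\cite{CRR}. For independent domination in triangulations, Botler, Fernandes and Guti\'errez~\cite{BFG} proved $\iota(G)<3n/8$ and conjectured $\iota(G)\le n/3$. The conjecture was proved by Francis, Illickan, Jose and Rajendraprasad~\cite{FIJR}, and to our knowledge theirs is the best upper bound so far. They also observed that a family of Goddard and Henning~\cite{GH20} has $n=19k-12$ and $\iota(G)\ge 6k-4$, and posed the problem of closing the gap between $6/19$ and $1/3$. We solve this problem for every $n$.

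\begin{theorem}\label{main}
Every $n$-vertex triangulation other than the triangle and the octahedron has an independent dominating set of size at most $(6n-4)/19$. For every $n\ge4$ with $n\ne6$, some $n$-vertex triangulation $G$ has $\iota(G)=\lfloor(6n-4)/19\rfloor$.
\end{theorem}

Our proof builds on the two earlier upper bounds. Botler et al.~\cite{BFG} extend each class of a $4$-coloring to a maximal independent set and take the smallest of the four. Francis et al.~\cite{FIJR} first delete some vertices of degree four and add diagonals, which produces a partial coloring with better properties. We use that device, their notions of happy vertices and bad edges, and their observation that the bad edges form a bipartite graph.

We add two main ingredients. The first is a fifth independent set, which is averaged with the four color classes using the weights $3,4,4,4,4$. The second is a treatment of vertices of degree six, which are the obstacle to going below $n/3$ in~\cite{FIJR}. We delete a largest possible well-separated set of them before coloring, and use its maximality to control the others. The only substantial external result we need is the Four Color Theorem~\cite{AH,AHK}: every loopless planar multigraph has a proper $4$-coloring.

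\subsection{Terminology and notation}

We write $d(v)$ for the degree of $v$ and $N[v]$ for its closed neighborhood. A \emph{$k$-vertex} has degree $k$. In a triangulation on at least four vertices, the neighbors of $v$ form a cycle in their order around $v$, the \emph{link} of $v$. If $vss'$ and $v'ss'$ are the two faces on an edge $ss'$, then $v'$ is \emph{across} from $v$ at $ss'$. A \emph{double wheel} consists of a cycle and two nonadjacent vertices joined to all of it. To \emph{fill} a face $abc$ is to draw a triangle $a'b'c'$ inside it and to join $a'$ to $b,c$, join $b'$ to $c,a$, and join $c'$ to $a,b$.

In a partial coloring with the colors $1,2,3,4$, a vertex $v$ \emph{sees} the colors that occur on $N[v]$ and \emph{misses} the others. It is \emph{happy} if it misses no color. An edge is \emph{bad} if its ends miss different colors.

\section{Proof of Theorem~\ref{main}}

For the upper bound, we take a smallest counterexample and remove its triangles of $4$-vertices (Lemma~\ref{reduction}). We give the remaining triangulation a partial $4$-coloring in which almost all relevant vertices of small degree are happy (Lemma~\ref{coloring}). From this coloring we build five independent sets, and we bound their weighted average size by discharging (Lemma~\ref{charge}). We first dispose of the lower bound. The graphs $G(k,5k-4)$ below have the parameters of the family in~\cite{GH20}. The same gadgets appear in~\cite{BFG}, and we claim no novelty for the construction.

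\begin{observation}\label{lower}
For every $n\ge4$ there is an $n$-vertex triangulation $G$ with $\iota(G)\ge s$, where $s=\lfloor(6n-4)/19\rfloor$.
\end{observation}

\begin{proof}
Draw $k\ge1$ disjoint triangles side by side and add edges outside them to obtain a triangulation. It has $5k-4$ faces besides these triangles. Insert a $3$-vertex into each of the $k$ triangles and fill $t\le5k-4$ of the other faces. The result $G(k,t)$ has $4k+3t$ vertices. An independent dominating set meets the closed neighborhood of each inserted $3$-vertex. It also meets each triangle $a'b'c'$, since it contains at most one of $a,b,c$. Hence $\iota(G(k,t))\ge k+t$.

If $4s\ge n$, take $k=n-3s\ge1$ and $t=4s-n$. The condition $t\le5k-4$ is then equivalent to $19s\le6n-4$. If $4s<n$, start with $G(s,0)$ and repeatedly insert $3$-vertices into faces that avoid the $s$ vertices inserted first.
\end{proof}

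Now let $G$ be a triangulation, other than the triangle and the octahedron, with $19\iota(G)>6n-4$ and with $n$ as small as possible. Then $G$ is neither $K_4$ nor a double wheel.

Suppose that a face $a'b'c'$ of $G$ consists of $4$-vertices. The vertices $a,b,c$ across from $a',b',c'$ at the edges of this face form a triangle, and $a'b'c'$ fills it. Each of $a,b,c$ has degree at least five, since $G$ is not the octahedron. So distinct faces of this kind are disjoint and nonadjacent. Deleting all of them leaves a triangulation $H$, from which $G$ is obtained by filling some faces. We call these faces of $H$ \emph{filled} and the others \emph{open}. Let $H$ have $m$ vertices, $t$ filled faces and $F$ open faces. Since $n=m+3t$ and $F=2m-4-t$,
\begin{equation}\label{count}
6n-4=4m+F+19t .
\end{equation}
If $m=3$, then both faces are filled, $n=9$ and $\iota(G)=2$, which is no counterexample. Hence $m\ge4$. From now on, degrees, links and faces refer to $H$.

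A vertex is \emph{plain} if it lies on no filled face. Let $R$ be the set of plain vertices that have no plain neighbor of degree three. As $G\ne K_4$, every plain $3$-vertex belongs to $R$. A \emph{cluster} is a component of the bipartite incidence graph between the filled faces and their vertices, and a \emph{tree} is an acyclic cluster. We identify a cluster with its set of vertices of $H$. A \emph{leaf} is a vertex of a tree that lies on only one filled face. A tree with one face has three leaves, and any other tree has at least four. A tree is \emph{active} if none of its vertices has a plain neighbor of degree three.

A set \emph{reaches} a tree if it dominates at least one of its vertices. A set is \emph{good} if it is independent in $H$, dominates all of $R$ and reaches every active tree.

\begin{lemma}\label{reduction}
Every leaf has degree at least four, and every good set $D$ satisfies $\iota(G)\le|D|+t$.
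\end{lemma}

\begin{proof}
Let $b$ be a leaf of degree three on the filled face $abc$. Then $G'=G-\{a',b',c',b\}$ is a triangulation. An independent dominating set of $G'$ extends to one of $G$ by adding $c'$ if it contains $c$, and $a'$ otherwise. So $\iota(G)\le\iota(G')+1$. By minimality, $G'$ must be the triangle or the octahedron. In the first case $n=7$ and $\iota(G)\le2$. In the second case $n=10$, and $c'$ and the antipode of $a$ in $G'$ form an independent dominating set. Neither is a counterexample.

Let $D$ be good. A set that dominates a $3$-vertex dominates its neighbors too, so $D$ dominates every plain vertex and reaches every tree. We assign vertices to filled faces containing them, at most two to each face. Root the incidence graph of each tree at a dominated vertex, and assign every other vertex to its parent. In a cluster with a cycle, take a spanning tree that omits an incidence between a vertex $\rho$ and a face $f$. Root it at $\rho$, assign the other vertices to their parents, and assign $\rho$ to $f$. Now every vertex not dominated by $D$ has been assigned.

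For each filled face $abc$ we add one vertex to $D$. If $D$ contains a vertex of the face, say $a$, we add $a'$. Otherwise we add one of $a',b',c'$ that is adjacent to all the vertices assigned to the face. The result is an independent dominating set of $G$.
\end{proof}

By~(\ref{count}), it is enough to find a good set $D$ with $19|D|\le4m+F$. We next choose the vertices that will be deleted before coloring.

\paragraph{Guarded vertices.}
We \emph{guard} every $4$-vertex of $R$. Then we go through the active trees one at a time, and whenever a tree has a leaf of degree four with no guarded neighbor, we guard one such leaf. A \emph{chain} is a component of the subgraph induced by the guarded vertices. Each guarded leaf is a chain by itself.

By the definition of $H$, no face has three guarded vertices. Hence two guarded neighbors of a guarded vertex are opposite on its link. It follows that the vertices of a chain with at least two vertices are all adjacent to the same two unguarded vertices, its \emph{hubs}. Such a chain is a path, and its ends have no common neighbor outside the chain except the hubs, as otherwise $G$ would be a double wheel. For a chain with one vertex, we take any two opposite neighbors as hubs.

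\paragraph{Centers and chords.}
A \emph{candidate} is a $6$-vertex of $R$ that is not adjacent to a $5$-vertex of $R$. Two candidates \emph{conflict} if they are adjacent or across from each other. Let $W$ be a conflict-free set of candidates of maximum size.

Let $w\in W$. A \emph{run} is a maximal sequence of consecutive guarded vertices on the link of $w$. A run of length at least two is a whole chain with hub $w$, and the second hub is adjacent to the run and to the two link vertices next to it. Runs therefore have length at most four. We label the link $(s_0,\dots,s_5)$ and choose three \emph{chords} as follows.
\begin{itemize}
\item If $w$ has exactly two guarded neighbors and they are opposite, we label them $s_1,s_4$ and call them \emph{ears}. The chords are $s_0s_2$, $s_2s_5$ and $s_3s_5$, and we call $w$ a \emph{zigzag}.
\item Otherwise the chords are $s_0s_2$, $s_2s_4$ and $s_4s_0$. We call $s_1,s_3,s_5$ \emph{ears} and $s_0,s_2,s_4$ \emph{corners}. We choose the labeling so that every run of length one is an ear.
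\end{itemize}
Such a labeling exists. A run of length at least two leaves room for at most one other run, and an independent set of a $6$-cycle is an opposite pair or lies in an alternate triple. Note that every guarded corner is next to a guarded ear. The \emph{far vertex} of a guarded ear is its neighbor opposite to $w$.

In each chain with no neighbor in $W$, we choose one vertex and give it one chord, which joins the hubs. These chosen vertices and the vertices of $W$ are the \emph{centers}. They form an independent set. An uncolored center of degree $k$ will be called a \emph{$k$-hole}, or just a \emph{hole}.

\begin{lemma}\label{coloring}
$H$ has a partial proper $4$-coloring $\psi$ with the following properties.
\begin{enumerate}[(i)]
\item Only centers are uncolored, and every center is happy.
\item Every vertex misses at most one color. Both faces on a bad edge contain a hole, and at least one of these two holes is a $4$-hole.
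\item Every unhappy vertex of odd degree is adjacent to a hole. The $3$-vertices of $R$ are happy. An unhappy $5$-vertex of $R$ is adjacent to exactly one hole, which is a $4$-hole.
\item An unhappy guarded vertex $v$, called a \emph{victim}, is a corner of a $6$-hole $w$ and is adjacent to no other hole. It is next to a guarded ear $e$ of $w$ with link $(w,v,q,x)$, where $e,q,x$ are happy and $x$ is unguarded.
\item Every colored $w\in W$ is of one of three types.
\begin{enumerate}[(A)]
\item All its neighbors are happy.
\item It is a zigzag, and $s_1,s_2,s_4,s_5$ and the far vertices of $s_1,s_4$ are happy.
\item Its link is $(x,e,v,y,a,b)$, where $\{e,v\}$ is a chain and $x,e,v,y,b$ are happy.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Delete the centers, draw the chords in the resulting faces, and properly $4$-color this loopless plane multigraph. The link of each center receives at least three colors. If it receives exactly three, give the center the fourth, and otherwise leave it uncolored. This gives~(i).

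Let $e$ be a guarded ear of $w\in W$, with link $(w,z,q,x)$. Its far vertex $q$ is not a center: it is across from $w$, and if it is guarded then its chain has a neighbor in $W$. Because of the chord $zx$, the vertices $e,z,q,x$ have four distinct colors. So $e$ and $q$ are happy.

If $w\in W$ is colored, the chords determine the colors on its link up to renaming. For a zigzag they are $(3,2,1,3,1,2)$, which gives type~(B). Otherwise they are $(1,2,3,1,2,3)$, which gives type~(A).

Consider a chain that is not contained in the link of a vertex of $W$. Either it contains a center, or one of its ends is a run of length one and hence an ear. In both cases a chord joins its hubs. Every other vertex of the chain has a colored neighbor besides the hubs, so it is happy.

Thus an unhappy guarded vertex $v$ must be a corner of a $6$-hole $w$. Write the link of $w$ as $(x,e,v,y,a,b)$, where $e$ is a guarded ear and the corners $x,v,a$ have colors $1,2,3$. Let $q$ be the far vertex of $e$, which is adjacent to $x,e,v,y$. Then $\{\psi(e),\psi(q)\}=\{3,4\}$, so $v$ misses $1$. This forces $\psi(y)=4$, and hence $\psi(q)=3$ and $\psi(e)=4$. In particular $q$ is not adjacent to $a$. So the run containing $v$ is $\{e,v\}$, and $x,y$ are unguarded. There are three possibilities.
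\begin{itemize}
\item If $\psi(b)=2$, then $x$ is happy.
\item If $\psi(b)=4$ and $a$ is guarded, then $b$ is guarded. The far vertex of $b$ is adjacent to $x,b,a$, so it has color $2$, and again $x$ is happy.
\item If $\psi(b)=4$ and $a$ is unguarded, we recolor $v$ with $1$ and give $w$ the color $2$. The coloring stays proper, and $w$ is now happy and of type~(C).
\end{itemize}
In the last case $v$ is the only guarded corner of $w$, and neither $v$ nor $e$ is adjacent to another center. So the recoloring does not affect our conclusions about any other center or chain. This proves (iv) and~(v).

A vertex on a fully colored face can miss only the fourth color. Suppose instead that every face at a colored vertex $z$ contains a hole. Then two holes adjacent to $z$ are across from each other, so one of them is a $4$-hole, and $z$ sees three colors on its link. Hence no vertex misses two colors. Also, a bad edge lies on no fully colored face, and its two holes are across from each other. This proves~(ii).

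A fully colored odd link carries three colors, and no neighbor of a plain $3$-vertex is a center. Finally, a $5$-vertex $z\in R$ has no neighbor in $W$. If $z$ is adjacent to two $4$-holes, then any two of its other three neighbors are adjacent or lie on the link of a common $4$-hole. They have three distinct colors, and $z$ is happy. This proves~(iii).
\end{proof}

\begin{observation}\label{guard}
No face contains a guarded vertex together with two other vertices that miss the same color. If all vertices of an active tree miss the same color, then all its leaves have degree at least five.
\end{observation}

\begin{proof}
If $vss'$ is a face and $d(v)=4$, then $N[v]\subseteq N[s]\cup N[s']$. This proves the first statement when $v$ is happy. A victim has three happy neighbors, namely $w,e,q$, so the statement holds for it too.

Suppose that a tree as in the second statement has a leaf $b$ of degree four. Guarded leaves are happy by Lemma~\ref{coloring}(iv), so the tree has none. Hence $b$ has a guarded neighbor outside the tree. This neighbor forms a face with $b$ and another vertex of the filled face at $b$, contrary to the first statement.
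\end{proof}

\paragraph{Four good sets.}
Let $C_i$ be the set of vertices of color $i$, and $U_i$ the set of vertices that miss $i$. Choose a maximal independent subset $A_i$ of $R\cap U_i$ greedily, in order of nondecreasing degree. Consider the active trees that lie in $U_i$ and are not reached by $A_i$. Let $B_i$ be an inclusion-minimal independent set of their leaves that reaches all of them. Such a set exists, since we can repeatedly add a leaf of a tree not yet reached. Then $D_i=C_i\cup A_i\cup B_i$ is good. Put $Y=\bigcup_i(A_i\cup B_i)$ and let $\eta$ be the number of holes. Then
\begin{equation}\label{four}
|D_1|+|D_2|+|D_3|+|D_4|=m-\eta+|Y|.
\end{equation}

We call the vertices of the sets $B_i$ \emph{roots}. By minimality, for each $r\in B_i$ we can fix one of the trees just considered that no other vertex of $A_i\cup B_i$ reaches. This is the \emph{private tree} $K(r)$; it need not contain $r$. Distinct roots have distinct private trees. By Observation~\ref{guard}, roots and leaves of private trees have degree at least five. A vertex is \emph{marked} if it lies in $Y$ or in a private tree. Marked vertices are unhappy.

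\begin{observation}\label{marked}
\begin{enumerate}[(a)]
\item If $z\in Y$ has a marked neighbor $s$, then $zs$ is bad, or $z$ is a root and $s\in K(z)$.
\item A vertex of $R$ on a bad edge has degree at least six. A vertex of degree at least five that is adjacent to exactly two holes lies on at most one bad edge.
\item There is a set $J_0\subseteq Y$ that contains every isolated vertex of $H[Y]$ and exactly one end of every edge of $H[Y]$.
\end{enumerate}
\end{observation}

\begin{proof}
Part (a) follows from the definitions, and (b) from Lemma~\ref{coloring}(ii)--(iv). For (c), which is essentially from~\cite{FIJR}, note that every edge of $H[Y]$ is bad. The colors of its ends and the colors they miss are therefore all distinct. Let $J_0$ consist of the isolated vertices of $H[Y]$ and the vertices of $Y$ that have or miss the color $1$.
\end{proof}

\paragraph{The fifth good set.}
A colored vertex of $W$ is \emph{calm} if it has no marked neighbor. The calm vertices and $J_0$ together form an independent set. Extend it by vertices of $R$ to an independent set $J$ that dominates all of $R$. Then $J\cap Y=J_0$, and every vertex of $Y\setminus J$ is joined to $J_0$ by a bad edge. An active tree is \emph{late} if $J$ does not reach it. Let $\ell$ be the number of late trees. By repeatedly adding a vertex of a late tree not yet reached, we extend $J$ to a good set $D_0$ with
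\begin{equation}\label{fifth}
|D_0|\le|J|+\ell .
\end{equation}

\begin{lemma}\label{charge}
$4|Y|+3|J|+3\ell\le F+4\eta$.
\end{lemma}

The strategy is to place the right-hand side on the faces and let the objects counted on the left collect it. Vertices of $Y$ with few open faces will collect through designated helpers or deputies. Certain $6$-vertices will still be one unit short, and the maximality of $W$ will supply that unit.

\begin{proof}
For each root $r$ whose private tree is not late, we choose \emph{helpers} as follows. If $K(r)$ is a single face containing $r$, they are its other two vertices. Otherwise they are three leaves of $K(r)$ different from $r$. Helpers lie neither in $Y$ nor in $J$.

A $6$-vertex of $Y\cap R$ is \emph{poor} if it is adjacent to no hole. A poor vertex lies on no bad edge, so it has no marked neighbor and belongs to $J$. Suppose that a poor vertex $u$ has no hole across from it and is adjacent to a $5$-vertex of $R$. We then choose one such $5$-vertex $z$ as the \emph{deputy} of $u$. The link $(u,a,p,p',c)$ of $z$ is fully colored, because $p,p'$ are across from $u$. Since $u$ is unhappy, $\psi(a)=\psi(c)$. So $a,p,p'$ have three distinct colors, and $z,p,p'$ are happy. Consequently, \emph{a deputy is adjacent to no hole, and its poor vertex is its only marked neighbor}.

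The vertices of $Y$, the helpers and the deputies are called \emph{sharers}. No sharer lies in a late tree.

Give each open face a charge of $1$. In addition, for each hole $h$, put $4/d(h)$ on every face at $h$, open or filled. The total charge is $F+4\eta$. We apply two rules.

\begin{description}
\item[Rule 1.] Each $v\in J\cap R$ takes $3/d(v)$ from each of its faces. Each root in $J$ takes $1/2$ from each of its open faces. In each late tree we choose three leaves. A colored one takes $1/3$ from each of its open faces, and an uncolored one takes the unit on its filled face.
\item[Rule 2.] Each open face divides its remaining charge equally among its sharers, if it has any.
\end{description}

The amount that Rule~1 takes from an open face is its \emph{load}. The load is at most $1$, because $J$ is independent and dominates no vertex of a late tree. A face that contains a sharer or a vertex of $W$ has no plain $3$-vertex and at most two vertices of late trees, so its load is at most $3/4$.

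Under Rule~1, each vertex of $J\cap R$ collects $3$, and each late tree collects at least $3$ by Lemma~\ref{reduction}. It remains to find $4$ more for each vertex of $Y$, and $3$ for each root in $J$.

\begin{claim}\label{shares}
On an open face containing a hole $h$, each sharer receives at least the amount in Table~\ref{tab}.
\end{claim}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
 & one sharer & two sharers\\ \hline
$d(h)=4$ & $5/4$ & $3/4$ if $h\notin J$, \quad $5/8$ if $h\in J$\\ \hline
$d(h)=6$ & $11/12$ & $7/12$\\ \hline
\end{tabular}
\caption{Lower bounds on the shares from a face that contains a hole $h$.}
\label{tab}
\end{table}

The charge of the face is $2$ or $5/3$, and its load is at most $3/4$. If there are two sharers and one of them is in $J$, then by Observation~\ref{marked} that one is a root or has degree at least six. So with two sharers the load is at most $1/2$, unless $h$ is a $4$-hole in $J$. This proves the claim.

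\begin{claim}\label{ordinary}
Under Rule~2, a vertex $z\in Y\cap R$ receives at least $4$, with two exceptions. A victim receives $7/3$, and a poor vertex, together with its deputy if it has one, receives $3$ from its own faces.
\end{claim}

Suppose first that no neighbor of $z$ is a sharer, except possibly its deputy. Then $z\in J$, and its faces yield $d(z)-3$, plus $2$ for each adjacent $4$-hole and $4/3$ for each adjacent $6$-hole. The claim follows from Lemma~\ref{coloring}(iii) and~(iv).

Otherwise $z$ is joined to a sharer by a bad edge, and $d(z)\ge6$. Every face in which $z$ has a fellow sharer contains a bad edge at $z$. Let $k\ge2$ be the number of holes adjacent to $z$. They lie on $2k$ distinct faces at $z$, and at least one of them is a $4$-hole. If $k\ge4$, then $z$ receives at least $8\cdot\frac7{12}>4$.

If $k=2$, there is just one bad edge at $z$. One of its ends is in $J$, so neither hole is in $J$. Counting the four faces at the holes and two further faces, $z$ receives at least
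\[
\tfrac34+\tfrac7{12}+\tfrac54+\tfrac{11}{12}+2\cdot\tfrac14=4 .
\]

Let $k=3$, and assume first that no adjacent $4$-hole is in $J$. With at least two $4$-holes, $z$ receives at least $4\cdot\frac34+2\cdot\frac7{12}>4$. With only one, there are at most two bad edges at $z$, so $z$ receives at least $2(\frac34+\frac7{12}+\frac{11}{12})>4$. Finally, let an adjacent $4$-hole $h$ be in $J$. Then $z\notin J$. The two holes beside a bad edge from $z$ to $J$ are not in $J$, so they are the other two holes. Each face $zsh$ with two sharers gives at most $1/8$ less than we counted above. But the other face on $zs$ then has load $0$, so it gives $1/4$ more. This proves the claim.

\begin{claim}\label{roots}
Let $r$ be a root. If $K(r)$ is not late, then $r$ and its helpers collect at least $7$ when $r\in J$, and at least $4$ when $r\notin J$. If $K(r)$ is late, then $r\notin J$, and $r$ and $K(r)$ collect at least $7$.
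\end{claim}

We first estimate what the helpers of $r$ receive from their open faces that avoid $r$. Give such a face the \emph{nominal value} $1/2$ if it contains a hole, and $1/4$ otherwise. A helper $b$ has $d(b)-2$ such faces if $r$ has two helpers, and at least $d(b)-3$ if $r$ has three. If $d(b)=5$, then $b$ is adjacent to a hole, so one of these faces contains a hole. The nominal values, summed over the helpers, therefore total at least $2$.

By Claim~\ref{shares}, a face with a hole gives $b$ at least its nominal value. Consider a fully colored open face at $b$ that avoids $r$. It contains no bad edge, so it has no vertex of $Y$, and all its sharers are helpers. If it has no vertex of $J$, then $b$ receives at least $1/3$. Otherwise it is $bps$ with $p\in J\setminus Y\subseteq R$. If $d(p)\ge6$ or $s$ is not a helper, then $b$ receives at least $1/4$. If $s$ is a helper, then $d(p)\ne4$ by Observation~\ref{guard}. This leaves the case in which $d(p)=5$ and $s$ is a helper. Then $b$ receives $1/5$, and we call the face \emph{weak}.

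In a weak face, $p$ is happy. Otherwise, by the greedy choice of the sets $A_i$, it would have a neighbor in $Y\cap R$ of degree at most five, and that neighbor would be in $J$. Let $bps'$ be the other face on $bp$. Since $N[p]\subseteq N[s]\cup N[b]\cup N[s']$, the vertex $s'$ does not miss the color that $b$ and $s$ miss. So $s'$ is happy, and $b$ is the only sharer of $bps'$. This face gives $b$ at least $2/5$, and at least $11/12$ if $s'$ is a hole. Its excess over its nominal value covers the shortfall of $1/20$. If $r\in J$, then $s'\ne r$, so we may count this face. Hence the helpers receive at least $2$ if $r\in J$, and at least $\frac45\cdot2=\frac85$ in any case.

Suppose that $r\in J$, so that $K(r)$ is not late. An open face at $r$ with no bad edge at $r$ gives all its charge to $r$ and its helpers. Any other open face at $r$ gives $r$ at least $\frac12+\frac7{12}>1$. So the $d(r)-1$ open faces at $r$ yield at least $5$ if $d(r)\ge6$. If $d(r)=5$, then $r$ is adjacent to one or two holes. Two of its faces then contain a hole but no bad edge at $r$, and the four open faces yield at least $2+2\cdot\frac53>5$. With the helpers' $2$, the total is at least $7$.

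Suppose that $r\notin J$. The two holes beside a bad edge from $r$ to $J$ are not in $J$, and their four faces at $r$ give $r$ at least $2(\frac34+\frac7{12})=\frac83$. If $K(r)$ is not late, we are done, as $\frac83+\frac85>4$. If $K(r)$ is late, then $r$ has no helpers. It receives at least $\frac34+\frac7{12}+\frac54+\frac{11}{12}=\frac72$ if it is adjacent to two holes, and at least $6\cdot\frac7{12}=\frac72$ if it is adjacent to more. The three chosen leaves of $K(r)$ are colored and have degree at least five, so they take at least $4$ under Rule~1. This proves the claim.

\begin{claim}\label{deputy}
The deputy $z$ of a poor vertex $u$ receives at least $1$ from its three faces that avoid $u$.
\end{claim}

Let $(u,a,p,p',c)$ be the link of $z$. The vertices $z,a,c$ are adjacent to $u\in J$, so they take nothing under Rule~1. Neither $a$ nor $c$ is a sharer. The vertices $p,p'$ are happy, so they are sharers only if they are deputies. If neither is in $J$, then $z$ receives at least $\frac12+\frac13+\frac12$.

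By symmetry, let $p\in J$. Then $zp'c$ has load $0$, and we are done unless $p'$ is the deputy of a poor vertex $u'$. In that case, since $u'\in J$ and $c\notin J$, the link of $p'$ has the form $(z,p,g,u',c)$. Thus $\psi(g)=\psi(c)=\psi(a)$. If $p$ had degree four, its link would be $(z,a,g,p')$, with $a$ adjacent to $g$. Also $d(p)\ne3$, since $z\in R$. So $d(p)\ge5$, and $z$ receives at least $\frac25+\frac15+\frac12>1$. This proves the claim.

\medskip
Only the victims in $Y$ and the poor vertices without a deputy are still short, by $5/3$ and by $1$ respectively. We pay them from faces that have no sharer. Note that no deputy is adjacent to a vertex of $W$.

\begin{claim}\label{ear}
Let $e$ be a guarded ear of $w\in W$, with link $(w,z,q,x)$. Suppose that $z\in J_0$ has no deputy, that $e,q,x$ are happy, and that $x$ is unguarded. Then the faces $wex$ and $qex$ have no sharer. Together they retain at least $1$, and at least $5/3$ if $w$ is a hole.
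\end{claim}

The vertices $w,e,q,x$ are happy, and $q$ is not a deputy because it is adjacent to $z$. So there is no sharer. Only $x$ can take charge from these faces under Rule~1, since $w,e,q$ are adjacent to $z$. If $x\in J$, then $x\in R$, and $d(x)\ge6$ because $x$ is an unguarded neighbor of a candidate. So $x$ takes at most $1/2$ from each face in any case. If $qex$ is filled, then $x$ lies in the cluster of $e$ and takes nothing, so $wex$ alone retains enough. This proves the claim.

No face can serve two different vertices $z$ in this way. Indeed, $z$ is adjacent to every guarded vertex on the two faces, and the vertex served is always the only neighbor of the ear in $Y$. We now make the remaining payments.

\paragraph{Case 1 (victims).}
A victim in $Y$ lies on no bad edge, so it is in $J_0$. By Lemma~\ref{coloring}(iv) and Claim~\ref{ear}, it can take $5/3$.

\paragraph{Case 2 (a poor vertex $u$ with a hole $h$ across from it).}
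Let $uss'$ and $hss'$ be faces. The vertices $s,s'$ are not sharers and take nothing under Rule~1. If $hss'$ is open, it retains at least $1+4/d(h)-3/d(h)>1$. If it is filled, then $h$ is a $4$-hole whose tree is not late, so the face retains $1$. We give $u$ a unit from this face. The face determines $u$, and it was not used in Case~1, since there the vertex $q$ across from the hole is happy.

\paragraph{Case 3 (unpaid poor vertices that conflict with a non-calm $w$ of type (B)).}
Every poor vertex not yet paid is a candidate, so conflict is defined for it. By Lemma~\ref{coloring}(v), such a vertex $u$ is $s_0$ or $s_3$, or is across from $w$ at $s_5s_0$ or $s_2s_3$. If $u=s_0$, we apply Claim~\ref{ear} with $e=s_1$ and $x=s_2$. If $u$ is across at $s_5s_0$, then $s_0$ is not marked, so the faces $ws_5s_0$ and $ws_0s_1$ have no sharer. They retain $1/2$ each if $w\in J$, and the first retains $1$ otherwise. The other two positions are symmetric, under $s_j\mapsto s_{j+3}$, and use other faces.

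\paragraph{Case 4 (unpaid poor vertices that conflict with a non-calm $w$ of type (C)).}
Here the link of $w$ is $(x,e,v,y,a,b)$ and $a$ is marked, so no neighbor of $a$ is poor. The vertices to be paid are among $a$, the second hub $q$ of $\{e,v\}$, and the vertex $g$ across from $w$ at $bx$. The faces $wbx$, $wxe$, $wev$ and $wvy$ have no sharer, and we show that they retain enough.

If $w\in J$, they retain $2$ in total, and $a$ is not poor. So let $w\notin J$. Each of the four faces retains at least $1/4$, which suffices for one poor vertex. If $q$ is poor, the last three faces retain $1$ each. If $a$ and $g$ are poor, then $wbx$ retains $1$. So does one of $wxe$ and $wvy$, because at most one of $e,v$ is in $J$.

\paragraph{Case 5 (the remaining poor vertices).}
Let $S$ be the set of these vertices and let $W_0$ be the set of calm vertices. Vertices of type~(A) are calm. So, by the previous cases, $S$ consists of candidates outside $W$ that conflict with no vertex of $W\setminus W_0$.

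The set $S\cup W_0$ lies in $J$, so it is independent. Two of its vertices therefore conflict only if they are across from each other. We can join each conflicting pair by a curve through the two faces that witness the conflict, so the conflict graph on $S\cup W_0$ is planar. By the Four Color Theorem, $S\cup W_0$ has a conflict-free subset $W_1$ with $|W_1|\ge(|S|+|W_0|)/4$. The set $(W\setminus W_0)\cup W_1$ is conflict-free, and the maximality of $W$ gives $|W_1|\le|W_0|$. Hence
\[
|S|\le3|W_0|.
\]
The six faces at a calm vertex have no sharer and retain $1/2$ each. These faces thus supply a unit for every vertex of $S$.

\medskip
Every face used in Cases 1--5 contains exactly one center, apart from the faces $qex$ of Claim~\ref{ear}, which contain none. The center is a hole in Cases 1 and~2, a non-calm vertex of type (B) or (C) in Cases 3 and~4, and a calm vertex in Case~5. So no charge has been used twice. We have collected $4$ for each vertex of $Y$, $3$ for each vertex of $J$ and $3$ for each late tree, and no face has negative charge. This proves the lemma.
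\end{proof}

We can now finish the proof of Theorem~\ref{main}. Let $D$ be a smallest set among the good sets $D_0,\dots,D_4$. By (\ref{four}), (\ref{fifth}) and Lemma~\ref{charge},
\begin{equation}
\begin{split}
19|D|&\le4\sum_{i=1}^4|D_i|+3|D_0|\\
&\le4m-4\eta+4|Y|+3|J|+3\ell\\
&\le4m+F.
\end{split}
\end{equation}
Lemma~\ref{reduction} and~(\ref{count}) now give $19\iota(G)\le4m+F+19t=6n-4$, contrary to the choice of $G$. This proves the upper bound, and Observation~\ref{lower} shows that it is attained.\qed

\section{Concluding Remarks}

Let $f(n)$ be the largest value of $\iota(G)$ over $n$-vertex triangulations. We have $f(3)=1$, $f(6)=2$ and $f(n)=\lfloor(6n-4)/19\rfloor$ for all other $n$, so $f(n)/n$ tends to $6/19$. In particular, the triangle and the octahedron are the only triangulations with $\iota(G)=n/3$.

The theorem does not extend to triangulations with multiple edges, where there are infinite families with $\iota(G)\ge n/3$~\cite{FIJR}. Nor does it extend to triangulated discs, where even $\gamma(G)$ can be $n/3$~\cite{MT}. For discs, the best upper bound on $\iota(G)$ that we know of is $5n/12$~\cite{BFG}, and the question in~\cite{FIJR} of whether $n/3$ suffices is not answered here.

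Goddard and Henning~\cite{GH20} asked whether every triangulation has three pairwise disjoint independent dominating sets. The five sets in our proof may overlap, so our argument does not settle this question either.

\end{document}
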